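\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{nota}[equation]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title[Relative irregularity and Picard number]{The relative irregularity of fibred surfaces and the Picard number of the fixed part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
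We bound the relative irregularity $q_f$ of a non-trivial fibred surface of genus $g$ in terms of the Picard number $\rho$ of its fixed part $A$, assuming that the level one part of $H^3(A)$ comes from divisors. Under this assumption we obtain the modified Xiao conjecture for $\rho\le 2$ in large genus, and its asymptotic form $q_f\le g/2+o(g)$ for $\rho=o(g)$. The proof combines Pirola's Abel--Jacobi invariant with a Castelnuovo--de Franchis theorem for spaces of one-forms that vary with the fibre.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon S\to B$ be a fibred surface with general fibre $F$ of genus $g\ge2$. We assume that $f$ is \emph{non-trivial}, that is, $S$ is not birational over $B$ to a product. The \emph{fixed part} of $f$ is the identity component $A$ of the kernel of $\mathrm{Alb}(S)\to J(B)$. Its dimension is the \emph{relative irregularity} $q_f=q(S)-g(B)$.

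For $B=\PP^1$, Xiao proved in \cite{XiaoPencil} that
\begin{equation}\label{xiao}
q_f\le\frac{g+1}{2},
\end{equation}
and he conjectured the same bound over any base. Pirola found a counterexample with $g=4$ and $q_f=3$ \cite{Pirola}, and further ones were given by Albano and Pirola \cite{AP}. All of them satisfy
\begin{equation}\label{modified}
q_f\le\left\lceil\frac{g+1}{2}\right\rceil .
\end{equation}
The \emph{modified Xiao conjecture} \cite{BGN} asserts that (\ref{modified}) always holds. For an arbitrary non-trivial fibration one has Xiao's estimate \cite{XiaoSlope}
\begin{equation}\label{fivesixths}
q_f\le\frac{5g+1}{6}.
\end{equation}

Better bounds are known under assumptions on the fibres. Inequality (\ref{xiao}) holds for isotrivial fibrations \cite{Serrano} and for hyperelliptic ones \cite{Cai}. For non-isotrivial $f$, Barja, Gonz\'alez-Alonso and Naranjo proved that $q_f\le g-c_f$, where $c_f$ is the Clifford index of $F$. This gives (\ref{modified}) when $c_f$ is maximal \cite{BGN}. Plane quintics are treated in \cite{FNP}.

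The result closest to ours is of a different kind. Pirola showed in \cite{Pirola} that (\ref{xiao}) holds when the Abel--Jacobi map from $B$ to the primitive intermediate Jacobian of $A$ is constant. We allow this map to be non-constant, and we bound its effect on $q_f$. We work under the following condition, which does not involve the fibres.

\begin{itemize}
\item[(D)] Every Hodge substructure of $H^3(A,\Q)$ with no $(3,0)$-part is contained in $\NS(A)_\Q\wedge H^1(A,\Q)$.
\end{itemize}

For example, (D) holds if $\End(A)\otimes\Q$ is a totally real field of degree $\rho$ and $\dim A/\rho$ is odd. It also holds for products of very general abelian varieties (see Section \ref{subsec: abelian}).

\begin{thm*}[Theorem \ref{main}]
Let $f$ be a non-trivial fibred surface of genus $g$ whose fixed part $A$ satisfies \textup{(D)}. Let $\rho$ be the Picard number of $A$, and suppose that $g\ge10^6\rho$. Then
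\begin{equation}\label{eq: general}
q_f\le\frac{g+1}{2}+\min\Big\{\rho(\rho-1),\ \frac32\,\rho^{1/4}g^{3/4}\Big\}.
\end{equation}
If $A$ has no repeated simple isogeny factor, for instance if $A$ is simple, then
\begin{equation}\label{eq: simple}
q_f\le\frac{g+\rho}{2}.
\end{equation}
\end{thm*}

A repeated factor forces $\rho\ge3$, so the theorem has the following consequences.

\begin{cor*}
Consider non-trivial fibred surfaces whose fixed part satisfies \textup{(D)}.
\begin{enumerate}
\item The modified Xiao conjecture holds if $\rho\le2$ and $g\ge2\cdot10^6$.
\item Along any sequence with $g\to\infty$ and $\rho/g\to0$ we have $\limsup q_f/g\le 1/2$.
\end{enumerate}
\end{cor*}

\begin{rem}
Some comments on the scope of these statements are in order.
\begin{itemize}
\item Under (D), the case $\rho=1$ follows from Pirola's theorem, in every genus. The new cases are those with $\rho\ge2$. For $\rho=o(g)$ they replace the coefficient $5/6$ of (\ref{fivesixths}) by the conjectured $1/2$, with no assumption on the base curve or on the gonality of the fibres.
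\item The coefficient $1/2$ is optimal, and the bound in part (1) of the corollary is attained in every odd genus (Example \ref{ex1}).
\item We do not prove the conjecture in general. The argument says nothing when (D) fails, or when $\rho$ is comparable with $g$, as happens for products of elliptic curves. The constant $10^6$ has not been optimized.
\end{itemize}
\end{rem}

The argument runs as follows. Wedge products of one-forms on $S$ give one-forms on $F$, the adjoint forms of \cite{Pirola,CP}. Using (D), we find a space $W^\circ$ of at least $q_f-\rho+1$ one-forms whose adjoint forms are orthogonal to the fixed part. If some of these adjoint forms are non-zero, a dimension count gives (\ref{eq: simple}). Otherwise $W^\circ$ defines a foliation on $S$. If $W^\circ$ were constant, the Castelnuovo--de Franchis theorem would apply; see \cite{PT} for a version for flat subspaces. But $W^\circ$ varies with the fibre, and its elements need not be closed. We deal with this through the next result, which needs no Hodge-theoretic assumption. Roughly speaking, the \emph{defect} of a foliation counts the one-forms that fail to vanish on it along a general fibre (Definition \ref{defect}).

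\begin{thm*}[Theorem \ref{CdF}]
Let $f$ be a non-trivial fibred surface with $2q_f\ge g+2$. Suppose that $S$ carries a foliation, generically transverse to $f$, of defect at most $10^{-6}g$. Then $S$ is birational over $B$ to a double cover of a product $D\times B$, where $g(D)>(g+2)/3$.
\end{thm*}

The idea is that each tangency of the foliation with $F$ produces a deep cusp on a certain projective model of $F$. Castelnuovo's bound then limits the number of tangencies.

Section \ref{sec: foliations} contains the proof of this theorem. In Section \ref{sec: triple} we discuss condition (D) and construct $W^\circ$. The inequalities are proved in Section \ref{sec: bounds}, and Section \ref{sec: examples} gives two examples.

\begin{nota}
The ground field is $\C$, and fibred surfaces are smooth and projective with connected fibres. We do not require relative minimality, since all our statements are birational over $B$. We write $q=q_f$, $k=\C(B)$ and $K=\C(S)$. The generic fibre of $f$ is the curve $C$ over $k$ with function field $K$.
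\end{nota}

\section{A Castelnuovo--de Franchis theorem for moving subspaces}\label{sec: foliations}

\subsection{Preliminaries on fibred surfaces}

Let $H=H^1(S,\Q)/f^*H^1(B,\Q)$. This Hodge structure is isomorphic to $H^1(A,\Q)$, and it embeds in $H^1(F,\Q)$ by restriction. Put $W=H^{1,0}$ and $W_k=W\otimes_\C k\subseteq H^0(C,\omega_C)$.

A \emph{splitting} is a morphism of Hodge structures $H\to H^1(S,\Q)$, $a\mapsto\tilde a$, which is a section of the projection. Splittings exist by semisimplicity, and we fix one. For $w\in W$ we regard $\tilde w$ as a holomorphic one-form on $S$, and we extend this to a $k$-linear map $W_k\to\Omega^1_{K/\C}$.

Fix a non-constant $t\in k$. For $w\in W_k$, let $\dot w$ and $w^{(i)}$ be the elements obtained by differentiating the coefficients with respect to $t$. Holomorphic forms on $S$ are closed, so
\begin{equation}\label{closed}
d\tilde w=dt\wedge\widetilde{\dot w}.
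\end{equation}

\begin{rem}\label{derived}
Let $V\subseteq W_k$ be cut out by $m$ linear forms. By the Leibniz rule, the set of $w$ such that $w,\dot w,\dots,w^{(j-1)}\in V$ is cut out by these forms and their derivatives of order less than $j$. It is therefore a $k$-subspace of codimension at most $jm$.
\end{rem}

Besides (\ref{fivesixths}), we use three classical facts.
\begin{itemize}
\item (Castelnuovo's bound, \cite[Chapter 3]{Harris}.) An integral non-degenerate curve $\Gamma\subset\PP^N$ of degree $e$, with $N\ge2$, has arithmetic genus
\begin{equation}\label{castelnuovo}
p_a(\Gamma)\le\frac{e^2}{2(N-1)}.
\end{equation}
\item (Castelnuovo--de Franchis, \cite[Chapter X]{Beauville}.) A space of holomorphic one-forms on $S$ of dimension at least $2$, on which all wedge products vanish, is pulled back from a curve.
\item (Riemann--Hurwitz.) Let $S\dashrightarrow D$ be a map to a curve which is non-constant on $F$. Since $f$ is non-trivial, $F\to D$ has degree at least $2$, so $g(D)\le(g+1)/2$. If $g(D)>(g+2)/3$, the degree is exactly $2$.
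\end{itemize}

\subsection{Foliations and their tangencies}

A foliation generically transverse to $f$ is generated by a unique $\C$-derivation $v$ of $K$ with $v(t)=1$. We identify the foliation with $v$, and we define the $k$-linear map
$$\varphi\colon W_k\to K,\qquad \varphi(w)=\tilde w(v).$$

\begin{defn}\label{defect}
The \emph{defect} $m$ of $v$ is the codimension of $W_1:=\varphi^{-1}(k)$ in $W_k$. It does not depend on the splitting. For $j\ge1$ we put
$$W_j=\{w\in W_k\mid w,\dot w,\dots,w^{(j-1)}\in W_1\}.$$
\end{defn}

By Remark \ref{derived}, $W_j$ has codimension at most $jm$. The Lie derivative along $v$ preserves $K\,dt$, so it induces an operator $\cL$ on $\Omega^1_{K/k}$. Cartan's formula and (\ref{closed}) give
\begin{equation}\label{cartan}
\cL w=\dot w+d\varphi(w)\qquad\text{in }\Omega^1_{K/k}.
\end{equation}
In particular $\cL^jw=w^{(j)}$ for $w\in W_j$.

Let $\Delta$ be the polar divisor of $v$ on $C$, and let $d=\deg\Delta$. Take a general fibre $F$ and a point $p\in F$ at which $\Delta$ has multiplicity $\ell-1\ge1$. The foliation is non-singular at $p$, so it has a local first integral $x$ with $dx\ne0$. Choose local coordinates $(t,z)$ in which the support of $\Delta$ is $z=0$. Then $v=\partial_t-(x_t/x_z)\partial_z$, where $x_t$ is a unit and $x_z$ is a unit times $z^{\ell-1}$. After multiplying $z$ by a unit, we have
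\begin{equation}\label{normal}
x=h(t)+z^\ell,\qquad v\big(c(t)z^i\big)=\dot c\,z^i-\frac{i}{\ell}\,\dot h\,c\,z^{i-\ell},\qquad\dot h\neq0 .
\end{equation}

\begin{lemma}\label{even}
Put $u=z^\ell$. Near $p$, every $w\in W_j$ restricts on $F$ to a form
$$\big(a(u)+O(z^{(j-1)\ell+1})\big)\,du,$$
where $a$ is a power series.
\end{lemma}

\begin{proof}
Write $w$ locally as the relative differential of $P=\sum_{i\ge1}c_i(t)z^i$. Let $i_0$ be the least index not divisible by $\ell$ such that $c_{i_0}\ne0$, if there is one. By (\ref{normal}), $v$ preserves exponents modulo $\ell$, and the coefficient of $z^{i_0-j\ell}$ in $v^jP$ is non-zero. The relative differential of $v^jP$ is $\cL^jw=w^{(j)}$, which is regular. Hence $i_0>j\ell$, and the statement follows on differentiating $P$ with respect to $u$.
\end{proof}

Let $U=k+\varphi(W_k)$, a $k$-subspace of $K$ of dimension $m+1$. Let $U_s$ be the $k$-span of $U,vU,\dots,v^sU$.

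\begin{lemma}\label{poles}
We have $U_s\subseteq H^0(C,(2s+1)\Delta)$ and $\dim_kU_s=(s+1)m+1$. If $\psi\in U\setminus k$, the functions $v^i\psi$, $i\ge0$, are linearly independent over $k$.
\end{lemma}

\begin{proof}
All these functions are regular on $C$ outside $\Delta$. At a point as in (\ref{normal}), the elements of $U$ have poles of order at most $\ell-1$. So those of $U_s$ have poles of order at most $(s+1)\ell-1\le(2s+1)(\ell-1)$.

A function $\psi\in U\setminus k$ has a pole at some such point, say of order $r$ with $1\le r\le\ell-1$. By (\ref{normal}), $v^i\psi$ has there a pole of order exactly $r+i\ell$. This proves the last assertion. It also shows that the $k$-linear surjection $U/k\to U_s/U_{s-1}$ induced by $v^s$ is injective for $s\geq 1$.
\end{proof}

When there are few tangencies, many holomorphic forms vanish on the foliation.

\begin{prop}\label{closure}
Suppose that $m\ge1$, and let $s\ge1$ be an integer with $d<2^{s+1}m$. Then there is a morphism $\pi\colon C\to Z$ of curves over $k$, of some degree $\delta\geq 1$, with the following properties.
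\begin{enumerate}
\item $g(Z)\le\dfrac{(2s+1)^2d^2}{2sm\,\delta^2}$.
\item The holomorphic one-forms on $S$ that vanish on $v$ restrict on $F$ to a space of dimension at least $q-g(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_i=k(U_i)\subseteq K$. The linear system $U$ maps $C$ onto a non-degenerate curve in $\PP^m$, which has degree at least $m$. Hence $[K:E_0]\le d/m<2^{s+1}$, and so $E_i=E_{i+1}$ for some $i\le s$. This field is stable under $v$, and therefore it equals $E_s$.

Let $Z$ be the curve over $k$ with function field $E_s$. By Lemma \ref{poles}, $U_s$ maps $Z$ birationally onto a non-degenerate curve of degree at most $(2s+1)d/\delta$ in $\PP^{(s+1)m}$. Since $(s+1)m-1\ge sm$, part (1) follows from (\ref{castelnuovo}).

Now regard $\pi$ as a rational map from $S$ to a smooth projective surface with function field $E_s$. For $w\in W$, the form
$$\eta_w=\tilde w-\tfrac1\delta\,\pi^*\tr_\pi\tilde w$$
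is holomorphic on $S$. Since $v$ preserves $E_s$ and $\varphi(w)\in E_s$, we have
$$\eta_w(v)=\varphi(w)-\tfrac1\delta\tr_{K/E_s}\varphi(w)=0 .$$
If $\eta_w$ restricts to zero on $F$, then $w$ is pulled back from a curve of genus $g(Z)$. So the kernel of $w\mapsto\eta_w|_F$ has dimension at most $g(Z)$, which is part (2).
\end{proof}

\subsection{The main result}

\begin{thm}\label{CdF}
Let $f$ be a non-trivial fibred surface with $2q\ge g+2$, and let $v$ be a foliation of defect $m\le10^{-6}g$. Then $m\ge1$, and $S$ is birational over $B$ to a double cover of $D\times B$, for a curve $D$ with $g(D)>(g+2)/3$.
\end{thm}

\begin{proof}
Suppose first that $m=0$. The rational forms $\eta_w=\tilde w-\varphi(w)dt$, for $w\in W$, are closed and vanish on $v$. Let $\lambda=\eta_{w_1}/\eta_{w_2}\in K$, with $w_1,w_2$ independent. Closedness gives $d\lambda\wedge\eta_{w_2}=0$. So each $\eta_w$ equals $\mu\,d\lambda$ for some $\mu\in K$ with $d\mu\wedge d\lambda=0$, that is, with $\mu$ algebraic over $\C(\lambda)$. Hence all the $\eta_w$ are pulled back from one curve, which is dominated by $F$. They are regular on that curve because they are regular on $F$. Its genus is then at least $q>(g+1)/2$, which is impossible. Thus $m\ge1$.

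Put $j=\lfloor g/(12m)\rfloor$ and $n=\dim_kW_j$. Then
\begin{equation}\label{n}
n\ge q-jm\ge\frac{5g}{12}+1 .
\end{equation}
Let $\Lambda\subseteq H^0(C,\omega_C^{3})$ be the span of the sections
$$w_1w_2w_3\quad\text{and}\quad w_2^2\,d(w_1/w_2),\qquad w_i\in W_j\setminus\{0\}.$$
Let $E\subseteq K$ be the field generated over $k$ by the ratios of elements of $\Lambda$. It contains $w_1/w_2$ and $d(w_1/w_2)/w_3$. So every element of $W_j$ is pulled back from the curve $Y$ over $k$ with function field $E$. We distinguish two cases.

\smallskip
\emph{Case 1: $E\ne K$.} We have $g(Y)\ge n>(g+2)/3$. Hence $[K:E]=2$ and $g(Y)\le(g+1)/2$. Let $f'$ be a fibred surface over $B$ with generic fibre $Y$. The traces of the forms $\tilde w$, $w\in W$, are holomorphic on it, and the $k$-span of their restrictions to $Y$ contains $W_j$. Therefore
$$q_{f'}\ge n\ge\frac{5g+12}{12}>\frac{5g(Y)+1}{6}.$$
By (\ref{fivesixths}), $f'$ is trivial, and this is the required conclusion.

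\smallskip
\emph{Case 2: $E=K$.} The system $\Lambda$ maps a general fibre $F$ birationally onto a non-degenerate curve $\Gamma\subset\PP^N$. Let $e=\deg\Gamma$, and let $\beta$ be the degree of the base locus, so that $e+\beta=6(g-1)$.

The elements of $W_j$ have $n$ distinct vanishing orders at any point, so their triple products have at least $3n-2$. Thus $N-1\ge3n-4\ge5(g-1)/4$ by (\ref{n}). Now (\ref{castelnuovo}) gives $p_a(\Gamma)\le12e/5$, and hence
\begin{equation}\label{upper}
\beta+p_a(\Gamma)-g\le\frac{72}{5}(g-1)-g<\frac{67}{5}\,g .
\end{equation}

Next we estimate the singularities of $\Gamma$. Let $p\in F$ be a point of $\Delta$, with $\ell$, $z$ and $u$ as above. By Lemma \ref{even}, near $p$ each element of $\Lambda$ has the form
$$\big(a(u)+O(z^{(j-2)\ell+1})\big)\,(du)^3 .$$
Let $\beta_p$ be the least order in $z$ of these coefficients of $(du)^3$. It is at most the multiplicity of $p$ in the base locus.

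Suppose that $\beta_p\le(j-2)\ell$. Then $M=(j-2)\ell-\beta_p$ is a multiple of $\ell$, and the completed local ring of the branch of $\Gamma$ given by $p$ is contained in $\C[[u]]+z^{M+1}\C[[z]]$. This ring has colength $M(\ell-1)/\ell$ in $\C[[z]]$. So the delta invariant of the branch is at least
$$(j-2)(\ell-1)-\beta_p .$$
The same lower bound holds trivially if $\beta_p>(j-2)\ell$.

The delta invariant of a singular point is at least the sum of those of its branches. Summing over $p$, we find
$$p_a(\Gamma)-g\ge(j-2)d-\beta .$$
Since $j-2>g/(12m)-3\ge2g/(25m)$, comparison with (\ref{upper}) gives $d<168m$.

We may therefore apply Proposition \ref{closure} with $s=7$. We obtain $\pi\colon C\to Z$ of degree $\delta$ with
$$g(Z)\le\frac{225\cdot168^2}{14}\cdot\frac{m}{\delta^2}=\frac{453600\,m}{\delta^2}<\frac{g}{2\delta^2}.$$
This excludes $\delta=1$, so $g(Z)<g/8$. The holomorphic forms vanishing on $v$ thus restrict on $F$ to a space of dimension greater than $3g/8+1>(g+2)/3$. By the Castelnuovo--de Franchis theorem they are pulled back from a curve $D$. This curve is dominated by $F$ and has genus greater than $(g+2)/3$. Hence $S\to D\times B$ has degree $2$.
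\end{proof}

\section{The triple product}\label{sec: triple}

\subsection{Preliminaries on abelian varieties}\label{subsec: abelian}

The following standard computation shows that (D) holds when the Hodge group is a product of symplectic groups in their standard representations.

\begin{lemma}\label{symplectic}
Suppose that $H^1(A,\C)=\bigoplus_iV_i^{\oplus m_i}$, and that the complexified Hodge group of $A$ is $\prod_i\Sp(V_i)$ with its natural action. Then $A$ satisfies \textup{(D)}.
\end{lemma}

\begin{proof}
Choose a Borel subgroup preserving the Lagrangian subspaces $V_i^{1,0}$. By Weyl's construction \cite[\S17.3]{FH}, each $V_a\otimes V_b\otimes V_c$ is the sum of its traceless part and of the subspaces obtained by inserting an invariant two-tensor. The latter map to $\NS(A)_\C\wedge H^1(A,\C)$ under the wedge product. The highest weight vectors of the traceless part lie in $V_a^{1,0}\otimes V_b^{1,0}\otimes V_c^{1,0}$. Hence every non-zero Hodge substructure of $H^3/(\NS\wedge H^1)$ has a non-zero $(3,0)$-part, and (D) follows.
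\end{proof}

By a theorem of Ribet \cite[Theorem 1]{Ribet}, the hypothesis of the lemma holds when $\End(A)\otimes\Q$ is a totally real field $L$ and $\dim A/[L:\Q]$ is odd. In that case $\rho=[L:\Q]$.

\subsection{Main identity}

Given a splitting, define
$$\tau\colon\textstyle\bigwedge^3H\to H^1(B,\Q),\qquad\tau(a,b,c)=f_*(\tilde a\cup\tilde b\cup\tilde c).$$
This is a morphism of Hodge structures of type $(-1,-1)$. It is the cohomological form of the Abel--Jacobi map used in \cite{Pirola}. For $w,w'\in W_k$, the adjoint form $\{w,w'\}\in H^0(C,\omega_C)$ is defined by
$$\tilde w\wedge\tilde w'=dt\wedge\{w,w'\}.$$
Orthogonality in $H^0(F,\omega_F)$ refers to the Hodge inner product.

\begin{prop}\label{identity}
Suppose that $A\neq0$ satisfies \textup{(D)}. Then there are a splitting, a subspace $R$ of dimension $\rho-1$ of the algebra of Hodge endomorphisms of $H$, and a $k$-linear map $T\colon W_k\to R\otimes_\Q k$ with the following property. For all $w,w'\in W_k$, the form
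\begin{equation}\label{eq: identity}
\{w,w'\}-T(w)w'+T(w')w
\end{equation}
is orthogonal to $W$ on a general fibre.

If $\iota$ is an involution of $S$ over $B$, these data can be chosen so that the splitting is $\iota$-equivariant and $T(\iota w)=\iota\,T(w)\,\iota$.
\end{prop}

\begin{proof}
The form $\theta_0(a,b)=\int_Fa\cup b$ is a polarization of $H$. Let $\mathcal N\subseteq\bigwedge^2H^\vee$ be the space of Hodge classes, which has dimension $\rho$. Write $\mathcal N=\Q\theta_0\oplus\mathcal N'$, and let $\theta_1,\dots,\theta_{\rho-1}$ be a basis of $\mathcal N'$.

The transpose of $\tau$ maps $H^1(B,\Q)^\vee$ onto a substructure of level at most one of $\bigwedge^3H^\vee$. Up to a Tate twist $H^\vee\cong H$, so (D) implies that this substructure lies in $\mathcal N\wedge H^\vee$. By semisimplicity, $\tau$ lifts to a Hodge class in $\mathcal N\otimes H^\vee\otimes H^1(B,\Q)$. Thus there are morphisms of Hodge structures $\alpha_i\colon H\to H^1(B,\Q)$ such that
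\begin{equation}\label{tau}
\tau(a,b,c)=\sum_{i=0}^{\rho-1}\big(\theta_i(b,c)\alpha_i(a)+\theta_i(c,a)\alpha_i(b)+\theta_i(a,b)\alpha_i(c)\big).
\end{equation}
By the projection formula, replacing $\tilde a$ by $\tilde a-f^*\alpha_0(a)$ removes the term $i=0$ and leaves the others unchanged. So we may assume that $\alpha_0=0$.

Define Hodge endomorphisms $T_i$ by $\theta_i(a,b)=\theta_0(T_ia,b)$, and let $R$ be the span of $T_1,\dots,T_{\rho-1}$. For $w\in W$, the class $\alpha_i(w)$ is a holomorphic form on $B$. We put
$$T(w)=\sum_{i=1}^{\rho-1}\frac{\alpha_i(w)}{dt}\,T_i,$$
and extend $k$-linearly.

Let $w,w'\in W$ and $c\in\overline W$, and represent $\tilde c$ by an antiholomorphic form. The push-forward of $\tilde w\wedge\tilde w'\wedge\tilde c$ is a closed current of type $(1,0)$ on $B$, so it is a holomorphic form. Over the general point of $B$ it equals $\big(\int_F\{w,w'\}\wedge c\big)dt$. A holomorphic form is determined by its class, and $\theta_i(w,w')=0$. Hence (\ref{tau}) gives
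$$\int_F\{w,w'\}\wedge c=\int_F\big(T(w)w'-T(w')w\big)\wedge c .$$
This is the first assertion, since (\ref{eq: identity}) is $k$-bilinear.

Given $\iota$, start from an equivariant splitting and an $\iota$-stable complement $\mathcal N'$. Then $\tau$ is invariant, and by averaging we can take its lift invariant as well. The morphism $\alpha_0$ is then invariant, so the corrected splitting is still equivariant, and so is $T$.
\end{proof}

We put $W^\circ=\ker T\subseteq W_k$. It has codimension at most $\rho-1$.

\begin{prop}\label{dichotomy}
In the situation of Proposition \ref{identity}, suppose that $2q>g+\rho$. Then there is a foliation $v$ with $\varphi(W^\circ)=0$. In particular its defect is at most $\rho-1$.
\end{prop}

\begin{proof}
Since $q\le g$, we have $q>\rho$, so $W^\circ\ne0$. Suppose that the forms $\tilde w$, $w\in W^\circ$, span $\Omega^1_{K/\C}$. On a general fibre they give a space $V$ of sections of $\Omega^1_S|_F$, of dimension at least $q-\rho+1$, which generates a subsheaf $\mathcal E$ of rank $2$.

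As $F$ is a curve, a general $\sigma\in V$ is a nowhere vanishing section of $\mathcal E$. So the kernel of $\sigma\wedge-$ on $V$ is $\C\sigma$, and the adjoint forms of elements of $V$ span a space of dimension at least $q-\rho$. By Proposition \ref{identity} this space is orthogonal to $W$. Hence $g-q\ge q-\rho$, contrary to the assumption.

The forms $\tilde w$, $w\in W^\circ$, therefore span a line in $\Omega^1_{K/\C}$. This line is not $K\,dt$, because they do not vanish on $C$. Its annihilator is the required foliation.
\end{proof}

\section{Bounds on the relative irregularity}\label{sec: bounds}

\begin{thm}\label{main}
Let $f$ be a non-trivial fibred surface whose fixed part $A$ satisfies \textup{(D)}, and suppose that $g\ge10^6\rho$. Then \textup{(\ref{eq: general})} holds. If $A$ has no repeated simple isogeny factor, then \textup{(\ref{eq: simple})} holds.
\end{thm}

\begin{proof}
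We may suppose that $A\ne0$, so that $\rho\ge1$. Then (\ref{eq: simple}) implies (\ref{eq: general}), and we may assume that $2q>g+\rho$. In particular $2q\ge g+2$.

By Proposition \ref{dichotomy} and Theorem \ref{CdF}, after changing the birational model there is a morphism $S\to D\times B$ over $B$ of degree $2$, with $g(D)>(g+2)/3$, whose involution $\iota$ is regular. Write $H=H^+\oplus H^-$ and $W=W^+\oplus W^-$ for the eigenspaces of $\iota$. Then $W^+=H^0(D,\omega_D)$, and $W^+_k$ is the whole invariant part of $H^0(C,\omega_C)$. Putting $q^-=\dim W^-$, we have
\begin{equation}\label{split}
q=g(D)+q^-\le\frac{g+1}{2}+q^- .
\end{equation}
In particular $q^->0$. We now choose the data of Proposition \ref{identity} again, this time equivariantly. Let $v$ be the foliation that Proposition \ref{dichotomy} attaches to them. Its defect satisfies $1\le m\le\rho-1$.

\smallskip
\emph{Step 1: the foliation is given by $S\to D$.} For $w\in W^+$, the form $\tilde w$ is the sum of the pull-back of $w$ from $D$ and a form $b(w)\,dt$, with $b(w)\in k$. Extend $b$ linearly to $W_k^+$. The space $W^\circ\cap W_k^+$ has dimension at least $g(D)-\rho+1\ge2$, so it contains some $w\ne0$ with $b(w)=0$. Then $\tilde w$ is a non-zero multiple of $dx$, for any non-constant $x\in\C(D)$. Hence $v(x)=0$.

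Thus $v$ is the lift of the vector field $\partial_t$ on $D\times B$. In particular $v$ commutes with $\iota$, and $\varphi(W_k^+)\subseteq k$. The fibres of $S\to D$ are connected, since otherwise $F$ would map isomorphically onto the base of the Stein factorization and $f$ would be trivial. It follows that
\begin{equation}\label{fromD}
\text{a holomorphic one-form vanishing on $v$ is pulled back from $D$.}
\end{equation}

Fix $0\ne w'\in W^-$, and put $\psi=\varphi(w')$ and $P=T(w')$. By (\ref{fromD}) we have $\psi\ne0$. Since $\psi$ is anti-invariant, $\psi\notin k$. Also $P\ne0$, because $\varphi$ vanishes on $W^\circ$. By equivariance, $P$ anticommutes with $\iota$.

\smallskip
\emph{Step 2: $A$ has a repeated factor.} Since $P\neq0$, there is a non-zero Hodge endomorphism of $H$ which anticommutes with $\iota$. So $H^+$ and $H^-$ have a simple factor in common. This proves the second assertion of the theorem. By (\ref{split}), it remains to bound $q^-$.

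\smallskip
\emph{Step 3: $q^-\le\rho(\rho-1)$.} Let $w\in W^\circ\cap W_k^-$. Then $\{w',w\}=\psi w$. This form is invariant, so it lies in $W_k$. By Proposition \ref{identity}, the element $\psi w-Pw$ of $W_k$ is orthogonal to $W$. Hence
\begin{equation}\label{eigen}
\psi w=Pw\qquad\text{for all }w\in W^\circ\cap W_k^- .
\end{equation}

Suppose that $q^->\rho(\rho-1)$. By Remark \ref{derived} there is $0\ne w\in W_k^-$ with $w,\dot w,\dots,w^{(\rho-1)}\in W^\circ$. We claim that
\begin{equation}\label{eigen2}
(v^i\psi)\,w^{(l)}=P^{(i)}w^{(l)}\qquad\text{for }i+l\le\rho-1 .
\end{equation}
For $i=0$ this is (\ref{eigen}). Assume it for some $i$, let $i+l\le\rho-2$, and apply $\cL$ to both sides. By (\ref{cartan}), $\cL$ acts by differentiating the coefficients both on $W^\circ$ and on $W_k^+$, and $P^{(i)}w^{(l)}\in W_k^+$. We obtain
$$(v^{i+1}\psi)\,w^{(l)}+(v^i\psi)\,w^{(l+1)}=P^{(i+1)}w^{(l)}+P^{(i)}w^{(l+1)} .$$
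The second terms on the two sides agree by induction, and the claim follows.

The $\rho$ elements $P,\dot P,\dots,P^{(\rho-1)}$ lie in $R\otimes k$, which has dimension $\rho-1$. So they satisfy a non-trivial linear relation over $k$. By (\ref{eigen2}) with $l=0$, the functions $\psi,v\psi,\dots,v^{\rho-1}\psi$ satisfy the same relation. This contradicts Lemma \ref{poles}.

\smallskip
\emph{Step 4: $q^-\le\frac32\rho^{1/4}g^{3/4}$.} Put $y=d/m$. We have $y\ge1$, because $h^0(C,\Delta)\ge m+1$.

The points of $\Delta$ are ramification points of $F\to D$. At each of them we can take $x$ in (\ref{normal}) to be a local coordinate on $D$, so that $\ell=2$ and $\iota(z)=-z$. By Lemma \ref{even}, an anti-invariant element of $W_j$ vanishes to order at least $2j$ at each of these $d$ points. It is therefore zero when $jd\ge g$. Taking $j=\lceil g/d\rceil$, we get
\begin{equation}\label{first}
q^-\le jm\le\frac gy+m .
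\end{equation}

On the other hand, apply Proposition \ref{closure} with $s=\max\{1,\lfloor\log_2y\rfloor\}\le y$. By (\ref{fromD}) we have $g(D)\ge q-g(Z)$, and so
\begin{equation}\label{second}
q^-\le g(Z)\le\frac92\,s\,y^2m\le\frac92\,y^3m .
\end{equation}

Let $y_0=(2g/9m)^{1/4}$. Using (\ref{first}) if $y\ge y_0$ and (\ref{second}) otherwise, we find
$$q^-\le(9/2)^{1/4}m^{1/4}g^{3/4}+m\le\frac32\,\rho^{1/4}g^{3/4},$$
because $(9/2)^{1/4}<1.46$ and $m<\rho\le10^{-6}g$. Together with Step 3 and (\ref{split}), this gives (\ref{eq: general}).
\end{proof}

\section{Two examples}\label{sec: examples}

Both examples are elementary fibre products. The first shows that our bounds have the right leading term.

\begin{ex}\label{ex1}
For $i=1,2$, let $D_i$ be the curve $y_i^2=x_i\,p_i(x_i)$, where $p_i$ is a very general polynomial of degree $2g_i\ge2$. The rational function $t=x_2/x_1$ defines a fibration over $\PP^1$ on a blow-up of $D_1\times D_2$. Its general fibre is a $(\mathbb Z/2)^2$-cover of the $x_1$-line, branched at $0$, at $\infty$ and at $2g_1+2g_2$ further points. Hence
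$$g=2(g_1+g_2)-1,\qquad q_f=g_1+g_2=\frac{g+1}{2}.$$

The fixed part is $J(D_1)\times J(D_2)$. As $p_1$ and $p_2$ vary, the monodromy is Zariski dense in $\Sp_{2g_1}\times\Sp_{2g_2}$ \cite{ACampo}, so this is also the Hodge group of the very general member. Thus $\rho=2$, and (D) holds by Lemma \ref{symplectic}. Every odd genus $g\ge3$ occurs in this way, with equality in (\ref{modified}).
\end{ex}

The second example shows that the terms with $i\ge1$ in (\ref{tau}) do occur for fibrations with $q_f=(g+1)/2$. So Pirola's hypothesis is not automatic near the conjectured bound.

\begin{ex}
For $i=1,2$, let $\pi_i\colon D_i\to B$ be a double cover of an elliptic curve $B$, with $g(D_i)=g_i\ge2$ and Prym variety $P_i$. Consider $f=\pi_1-\pi_2\colon D_1\times D_2\to B$. Then $g=2(g_1+g_2)-3$ and $q_f=g_1+g_2-1=(g+1)/2$.

Take the splitting with image $H^1(D_1)\oplus H^1(P_2)$, and let $0\neq a\in H^1(B)$. We have $\pi_1^*a=f^*a+\pi_2^*a$, and a product of three classes pulled back from one curve is zero. Hence
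$$\tau(\pi_1^*a,b,c)=\begin{cases}0&\text{if }b,c\in H^1(P_1),\\ \theta_0(b,c)\,a&\text{if }b,c\in H^1(P_2).\end{cases}$$
A change of splitting adds $\theta_0(b,c)\,a'$ to both lines, for one and the same class $a'$. So no splitting makes $\tau$ vanish.
\end{ex}

We do not know whether the assumption $g\ge10^6\rho$ can be removed from Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{ACampo} N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem{AP} A.~Albano, G.~P.~Pirola, \emph{Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. \textbf{195} (2016), 1255--1268.

\bibitem{BGN} M.~A.~Barja, V.~Gonz\'alez-Alonso, J.~C.~Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. \textbf{739} (2018), 297--308.

\bibitem{Beauville} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

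\bibitem{Cai} J.-X.~Cai, \emph{Irregularity of certain algebraic fiber spaces}, Manuscripta Math. \textbf{95} (1998), 273--287.

\bibitem{CP} A.~Collino, G.~P.~Pirola, \emph{The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. \textbf{78} (1995), 59--88.

\bibitem{FNP} F.~F.~Favale, J.~C.~Naranjo, G.~P.~Pirola, \emph{On the Xiao conjecture for plane curves}, Geom. Dedicata \textbf{195} (2018), 193--201.

\bibitem{FH} W.~Fulton, J.~Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics \textbf{129}, Springer, 1991.

\bibitem{Harris} J.~Harris (with D.~Eisenbud), \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Pirola} G.~P.~Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew. Math. \textbf{431} (1992), 75--89.

\bibitem{PT} G.~P.~Pirola, S.~Torelli, \emph{Massey products and Fujita decompositions on fibrations of curves}, Collect. Math. \textbf{71} (2020), 39--61.

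\bibitem{Ribet} K.~A.~Ribet, \emph{Hodge classes on certain types of abelian varieties}, Amer. J. Math. \textbf{105} (1983), 523--538.

\bibitem{Serrano} F.~Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. \textbf{171} (1996), 63--81.

\bibitem{XiaoSlope} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\bibitem{XiaoPencil} G.~Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. \textbf{55} (1987), 597--602.

\end{thebibliography}
\end{document}
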